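\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\eff}{\overline{\operatorname{Eff}}}
\newcommand{\mov}{\overline{\operatorname{Mov}}}
\newcommand{\nef}{\operatorname{Nef}}

\title[Wirtinger's inequality and the cotangent bundle of a K3]{Wirtinger's inequality and the positivity of the cotangent bundle of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

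\begin{abstract}
Gounelas and Ottem obtained, in many degrees, the pseudoeffective or nef cone of the projectivised cotangent bundle of a K3 surface from the corresponding cone of its Hilbert square. We give a short proof of their theorem. The main step is to integrate a pointwise inequality between two K\"ahler forms of a hyperk\"ahler metric. We also derive all cases of their theorem on destabilising curves from one construction with a Lefschetz pencil.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nakayama showed that the cotangent bundle of a projective K3 surface $S$ is not pseudoeffective \cite{Nak}, even though it is stable of degree zero. Gounelas and Ottem \cite{GO} measured this lack of positivity in two ways. They found curves on which $\Omega^1_S$ becomes unstable, and they determined in many cases the twist needed to make it pseudoeffective or nef. The purpose of this note is to give simpler proofs of their two theorems. The first is the following.

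\begin{thmA}[Gounelas--Ottem]
Let $(S,\OO_S(1))$ be general among polarised K3 surfaces of degree $d$. For each pair $(d,m)$ below, $|\OO_S(m)|$ contains a positive-dimensional family of smooth curves $C$ such that $\Omega^1_S|_C$ is
\begin{enumerate}[$(i)$]
\item not semistable, for $(d,m)=(2,6),\ (4,3),\ (4,4),\ (6,3)$;
\item strictly semistable, for $(d,m)=(8,3)$.
\end{enumerate}
\end{thmA}

In \cite{GO} the curves with $m=3$ are handled by Schubert calculus, and the others are found on blow-ups of $S$ inside $\PP(\Omega^1_S)$. We treat all five cases together, by taking curves through the nodes of the members of a Lefschetz pencil.

Our main concern is the second theorem. Let $E=\PP(\Omega^1_S)$, let $L=\OO_E(1)$, and let $H$ be the pullback of $\OO_S(1)$. The threefold $E$ is the divisor of non-reduced subschemes in the Hilbert square $S^{[2]}$. When $S$ has Picard number one, each of $\eff(S^{[2]})$ and $\nef(S^{[2]})$ has one extremal ray coming from the Hilbert--Chow morphism. As in \cite{GO}, we call the other one the \emph{second extremal ray}. Bayer and Macr\`i \cite{BM} computed these rays, and the answer depends on whether
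\begin{equation}\label{Pell}
x^2-4ty^2=5
\end{equation}
is solvable in integers, where $2t$ is the degree of $S$.

\begin{thmB}[Gounelas--Ottem, Baltes]
Let $S$ be a K3 surface whose Picard group is generated by an ample line bundle $\OO_S(1)$ of degree $2t$.
\begin{enumerate}[$(i)$]
\item If \eqref{Pell} is not solvable and $t$ is a square, then
\[
\eff(E)=\nef(E)=\Big\langle H,\ L+\frac{2}{\sqrt t}H\Big\rangle .
\]
\item If \eqref{Pell} is not solvable and $t$ is not a square, then the second extremal ray of $\eff(S^{[2]})$ restricts to an extremal ray of $\eff(E)$. Explicitly, $\eff(E)=\langle H,L+\frac{2b}{a}H\rangle$, where $(a,b)$ is the minimal solution of $x^2-ty^2=1$.
\item If \eqref{Pell} is solvable, then the second extremal ray of $\nef(S^{[2]})$ restricts to an extremal ray of $\nef(E)$. Explicitly, $\nef(E)=\langle H,L+\frac{x_0}{ty_0}H\rangle$, where $(x_0,y_0)$ is the minimal solution of \eqref{Pell}.
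\end{enumerate}
\end{thmB}

This is \cite[Theorem B]{GO}, except that $(ii)$ is stated there only for even $b$. Part $(ii)$ is the hardest. Gounelas and Ottem use the classification of ambiguous Hilbert squares to identify the second exceptional divisor of $S^{[2]}$ with $\PP(\Omega^1_T)$ for a K3 surface $T$. They then bound the relevant cohomology groups by applying Nakayama's theorem to $T$. Baltes \cite[Theorem 1.2]{Bal} removed the parity assumption and allowed arbitrary Picard number, and his is the simplest earlier proof we know of. It lifts sections from $E$ to $S^{[2]}$ by means of Verbitsky's vanishing theorem \cite{Ver07}. That theorem is proved by choosing a hyperk\"ahler metric and developing harmonic theory for the quaternionic Dolbeault complex.

Our observation is that the metric alone is enough. If $\omega_I$ and $\omega_J$ are two of its K\"ahler forms, with $I$ the given complex structure, then $\omega_J^2\le\omega_I^2$ on every complex surface in $S^{[2]}$. This is a case of Wirtinger's inequality, and takes a few lines of linear algebra. Its use for subvarieties of hyperk\"ahler manifolds is also due to Verbitsky; see \cite{Ver95} and \cite[Proposition 3.4]{Ver04}. When it is integrated over a divisor in $E$, the Fujiki relation turns it into exactly the bound required for $(i)$ and $(ii)$. No sheaf cohomology is involved.

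For $(iii)$, both \cite[Theorem 3.3]{GO} and \cite[Lemma 5.1]{Bal} intersect $E$ with the plane of a Mukai flop, whose existence rests on the classification of small symplectic contractions \cite{WW}. We keep their idea of intersecting $E$ with a surface, but obtain the surface from a dimension count for rational curves. Like the earlier proofs, ours starts from the cones of $S^{[2]}$ found by Bayer and Macr\`i. We need only their slopes, and none of the associated fibrations, contractions or flops.

\medskip
\noindent\textbf{Notation.} All varieties are complex, and $\PP(G)$ is the bundle of rank one quotients of $G$. The convex cone spanned by two classes is written $\langle\,\cdot\,,\cdot\,\rangle$. The minimal solution of a Pell-type equation is the solution in positive integers with $x$ smallest.

\section{Preliminaries}

Throughout, $(S,\OO_S(1))$ is a polarised K3 surface of degree $d=2t$, and $X=S^{[2]}$. Section \ref{secpencil} is used only for Theorem A. Sections \ref{secBM} and \ref{secHK} state the results quoted in the proof of Theorem B.

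\subsection{Restrictions to curves}\label{secpencil}
Call a pencil in $|\OO_S(1)|$ \emph{Lefschetz} if two of its members meet transversally in $d$ points and all singularities of its members are nodes.

\begin{proposition}\label{pencil}
Suppose that $|\OO_S(1)|$ contains a Lefschetz pencil and that $\OO_S(m-2)$ is very ample. Then there is a positive-dimensional family of smooth curves $C\in|\OO_S(m)|$ such that $\Omega^1_S|_C$ has a line subbundle of degree $24+3d-2md$.
\end{proposition}

\begin{proof}
Let $u,v$ span the pencil, and put $\theta=u\,\dd v-v\,\dd u\in\HH^0(S,\Omega^1_S(2))$. At a base point, $u$ and $v$ are local coordinates, so $\theta$ has a simple zero. Near any other point we may, by symmetry, trivialise $\OO_S(1)$ so that $u=1$. Then $\theta=\dd v$, which vanishes exactly at the nodes of the members, and has simple zeros there. Since $c_2(\Omega^1_S(2))=24+4d$, we recover the classical fact that the set $\Sigma$ of nodes has $24+3d$ points.

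For $w\in\HH^0(S,\OO_S(m-2))$, consider the Jacobian
\[
W(w)=\theta\wedge\dd w+(m-2)\,w\,\dd u\wedge\dd v .
\]
A change of trivialisation replaces $(u,v,w)$ by $(fu,fv,f^{m-2}w)$ and multiplies $W(w)$ by $f^m$. Thus $W(w)$ is a global section of $\Omega^2_S(m)\simeq\OO_S(m)$. It is non-zero at a base point whenever $w$ is. Where $u=1$ it equals $\dd v\wedge\dd w$, and the forms $\dd w$ generate $\Omega^1_S$ by very ampleness. Hence the sections $W(w)$ generate $\mathcal I_\Sigma(m)$.

They therefore form a linear system of positive dimension whose base scheme is the reduced finite set $\Sigma$. A general member $C$ is smooth at the points of $\Sigma$, is smooth elsewhere by Bertini's theorem, and misses the base points of the pencil. The zero scheme of $\theta|_C$ is then exactly $\Sigma$. So $\theta$ embeds $\OO_S(-2)|_C\otimes\OO_C(\Sigma)$ as a subbundle of $\Omega^1_S|_C$, and this has the stated degree.
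\end{proof}

For $m=3$ these are the ramification curves of the projections $(u:v:w)$, which are the curves used in \cite[Proposition 2.3]{GO}.

\subsection{The cones of the Hilbert square}\label{secBM}
From here to the end of Section \ref{seccones}, assume that $\OO_S(1)$ generates $\operatorname{Pic}(S)$. Then $\operatorname{Pic}(X)$ is generated by the class $\tH$ induced by $\OO_S(1)$ and by $B=\frac12E$. Restricting to the diagonal of $S\times S$, and using $E|_E=K_E=-2L$, we get
\begin{equation}\label{restr}
\tH|_E=2H,\qquad B|_E=-L .
\end{equation}
A divisor is \emph{movable} if its base locus has codimension at least two, and $\mov(X)$ is the closed cone spanned by such divisors. The following is \cite[Section 12, Proposition 13.1 and Lemma 13.3]{BM}, with a misprint corrected as in \cite[Theorem 2.4]{GO}; see also \cite[Section 4]{Zuf}.

\begin{theorem}[Bayer--Macr\`i]\label{bm}
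There are numbers $0<\nu\le\mu$ such that
\[
\nef(X)=\langle\tH,\tH-\nu B\rangle,\quad
\mov(X)=\langle\tH,\tH-\mu B\rangle,\quad
\eff(X)=\langle B,\tH-\tfrac{t}{\mu}B\rangle .
\]
In the notation of Theorem B, $\mu=\sqrt t$ if $t$ is a square, and $\mu=tb/a$ otherwise. If \eqref{Pell} is not solvable then $\nu=\mu$, and if it is solvable then $\nu=2ty_0/x_0<\mu$.
\end{theorem}

\subsection{Metrics and rational curves}\label{secHK}
Let $q$ be the Beauville--Bogomolov--Fujiki form on $\HH^2(X,\RR)$; see \cite{Bea} and \cite[Section 23]{GHJ}. The space $\HH^{1,1}$ is $q$-orthogonal to $\HH^{2,0}\oplus\HH^{0,2}$, and
\[
q(\tH)=2t,\qquad q(\tH,B)=0,\qquad q(B)=-2 .
\]
Polarising the Fujiki relation $\int_X\gamma^4=3q(\gamma)^2$ gives
\begin{equation}\label{fujiki}
\int_X\alpha\beta\gamma^2=q(\alpha,\beta)\,q(\gamma)+2\,q(\alpha,\gamma)\,q(\beta,\gamma).
\end{equation}

Let $I$ be the complex structure of $X$ and let $\kappa$ be a K\"ahler class. By Yau's theorem \cite{Yau,Bea}, there are a Riemannian metric $g$ and a complex structure $J$ with $IJ=-JI$, such that $g$ is K\"ahler for both $I$ and $J$. The form $\omega_I=g(I\cdot,\cdot)$ represents $\kappa$, and $\omega_J=g(J\cdot,\cdot)$ is the real part of a holomorphic two-form on $(X,I)$. Consequently
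\begin{equation}\label{omegaJ}
q(\omega_J,\alpha)=0\ \text{ for }\alpha\in\HH^{1,1}(X,\RR),\qquad q(\omega_J)=q(\kappa).
\end{equation}
For the last equality, note that each $\cos\phi\,\omega_I+\sin\phi\,\omega_J$ is a K\"ahler form of the same metric $g$. These forms all have the same volume, so $q$ is constant on them by the Fujiki relation and continuity.

For the nef cone we use two standard facts about rational curves.
\begin{enumerate}[(R1)]
\item If an effective divisor $N$ is negative on an extremal ray of $\overline{\operatorname{NE}}(X)$, then that ray is spanned by a rational curve. Since $K_X=0$, this is the cone theorem \cite[Theorem 3.7]{KM} for the klt pair $(X,\varepsilon N)$, with $\varepsilon>0$ small.
\item An irreducible rational curve on $X$ moves in an irreducible family of curves of dimension at least two. Indeed, by Ran's estimate \cite{Ran} the scheme $\operatorname{Hom}(\PP^1,X)$ has dimension at least $\dim X+1=5$ at every non-constant map, while $\dim\operatorname{Aut}(\PP^1)=3$. See \cite[Section 2.1]{WW}, where the estimate is used to study exceptional loci.
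\end{enumerate}

\section{The pseudoeffective and nef cones of $\PP(\Omega^1_S)$}\label{seccones}

The class $H$ is nef and not big, so there are real numbers $\alpha_e\le\alpha_n$ with
\[
\eff(E)=\langle H,L+\alpha_eH\rangle,\qquad \nef(E)=\langle H,L+\alpha_nH\rangle .
\]
By \eqref{restr}, the nef class $\tH-\nu B$ restricts to $\nu L+2H$, so
\begin{equation}\label{easy}
\alpha_e\le\alpha_n\le 2/\nu .
\end{equation}
The lower bound for $\alpha_e$ comes from the next lemma.

\begin{lemma}\label{key}
Let $\alpha,\beta\in\HH^{1,1}(X,\RR)$, and suppose that $\alpha\beta$ is the class of an effective two-dimensional cycle $Z$ with real coefficients. Then $q(\alpha,\kappa)\,q(\beta,\kappa)\ge0$ for every K\"ahler class $\kappa$.
\end{lemma}

\begin{proof}
Choose $g$ and $J$ for $\kappa$ as in Section \ref{secHK}. At a smooth point of a component of $Z$, take an orthonormal basis $(e_1,e_2,e_3,e_4)=(e,Ie,f,If)$ of the tangent space, and put $c_{ij}=g(Je_i,e_j)$. Since $I$ and $J$ are anticommuting orthogonal complex structures, we have $c_{12}=0$, $c_{24}=-c_{13}$ and $c_{23}=c_{14}$. Therefore
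\begin{align*}
\tfrac12\,\omega_J^2(e_1,e_2,e_3,e_4)&=c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23}=g(Je,f)^2+g(Je,If)^2\\
&\le|Je|^2=1=\tfrac12\,\omega_I^2(e_1,e_2,e_3,e_4).
\end{align*}
This is Wirtinger's inequality. Integrating it over $Z$, and using \eqref{fujiki} and \eqref{omegaJ}, we find
\[
0\le\int_Z(\omega_I^2-\omega_J^2)=\int_X\alpha\beta\kappa^2-\int_X\alpha\beta\,\omega_J^2=2\,q(\alpha,\kappa)\,q(\beta,\kappa).\qedhere
\]
\end{proof}

\begin{proposition}\label{effbounds}
For every $t$ we have $2\nu/t\le\alpha_e\le2\mu/t$.
\end{proposition}

\begin{proof}
Let $\lambda>\alpha_e$ be rational. Then $L+\lambda H$ is big, so it is the class of an effective $\QQ$-divisor $Z$ on $E$. By \eqref{restr} it is also the restriction of $\alpha=\frac{\lambda}{2}\tH-B$, so the class of $Z$ in $X$ is $\alpha\cdot E$. For $0<s<\nu$ the class $\kappa=\tH-sB$ is ample, and Lemma \ref{key} gives
\[
0\le q(\alpha,\kappa)\,q(E,\kappa)=(\lambda t-2s)\cdot 4s .
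\]
Letting $s\to\nu$ and $\lambda\to\alpha_e$ proves the lower bound.

For the upper bound, let $0<s<t/\mu$ be rational. The class $\tH-sB$ is big, so it can be written as $\Gamma+cB$, where $c\ge0$ and $\Gamma$ is an effective $\QQ$-divisor not containing $E$. Then $\Gamma|_E\equiv(s+c)L+2H$ is effective, so $\alpha_e\le2/(s+c)\le2/s$. Now let $s\to t/\mu$.
\end{proof}

This determines $\alpha_e$ when $\nu=\mu$. In the remaining case we determine $\alpha_n$.

\begin{proposition}\label{nefslope}
If $\nu<\mu$, then $\alpha_n=2/\nu$.
\end{proposition}

\begin{proof}
Put $M=\tH-\nu B$. As $M|_E=\nu L+2H$ is nef, it is enough to find a curve in $E$ on which $M$ has degree zero.

Let $R$ be the extremal ray of $\overline{\operatorname{NE}}(X)$ on which $M$ vanishes. Since $M+\varepsilon B$ is ample for small $\varepsilon>0$, the class $B$ is positive on $R$. Since $\nu<\mu$, some movable divisor $N$ is a positive multiple of $\tH-sB$ with $s>\nu$, and so is negative on $R$. By (R1) and (R2), the ray $R$ is spanned by a curve $C$ moving in an irreducible family of dimension at least two, whose general member is irreducible. These curves lie in the base locus of $N$, so they sweep out an irreducible surface $P$.

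Consider the strict transforms $C'$ of the general members on a resolution $P'$ of $P$. Infinitely many of them pass through a general point, so $(C')^2>0$. The pullback of $M$ to $P'$ is nef and orthogonal to $C'$, hence numerically trivial by the Hodge index theorem. Thus $M$ has degree zero on every curve in $P$. Finally $E\cdot C>0$, so the intersection of $P$ with the Cartier divisor $E$ is non-empty, and therefore contains a curve.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{bm} and \eqref{restr}, the second extremal rays of $\eff(X)$ and $\nef(X)$ restrict to the rays through $L+\frac{2\mu}{t}H$ and $L+\frac{2}{\nu}H$ respectively.

If \eqref{Pell} is not solvable then $\nu=\mu$, so $\alpha_e=2\mu/t$ by Proposition \ref{effbounds}. When $t$ is not a square this is $(ii)$. When $t$ is a square we have $2\mu/t=2/\sqrt t=2/\nu$, and \eqref{easy} gives $(i)$. If \eqref{Pell} is solvable then $\nu<\mu$, and Proposition \ref{nefslope} gives $(iii)$.
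\end{proof}

\section{Surfaces of low degree}

\begin{proof}[Proof of Theorem A]
We check the hypotheses of Proposition \ref{pencil}, using the standard projective models \cite{SD}. For $d\ge4$ the bundle $\OO_S(1)$ is very ample, and a general pencil of hyperplane sections is Lefschetz. For $d=2$ the surface is a double plane branched along a smooth sextic, and $\OO_S(k)$ is very ample for $k\ge3$. Choose a point lying neither on the sextic nor on one of its finitely many inflectional tangents. The lines through this point pull back to a Lefschetz pencil.

Proposition \ref{pencil} now gives line subbundles of $\Omega^1_S|_C$ of the following degrees.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(d,m)&(2,6)&(4,3)&(4,4)&(6,3)&(8,3)\\ \hline
24+3d-2md&6&12&4&6&0
\end{array}
\]
Since $\Omega^1_S|_C$ has degree zero, it is not semistable in the first four cases. In the last case it is an extension of two line bundles of degree zero, and so is strictly semistable.
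\end{proof}

In these four degrees, \eqref{Pell} is solvable only for $d=2$, where $(x_0,y_0)=(3,1)$ and $\alpha_n=3$. For $d=4$ we have $(a,b)=(3,2)$ and $\alpha_e=\frac43$. For $d=6$ we have $(a,b)=(2,1)$ and $\alpha_e=1$; as $b$ is odd, this case needed a separate argument with nodal cubic fourfolds in \cite[Section 4.3]{GO}. For $d=8$ we get $\alpha_e=\alpha_n=1$.

\section{Final remarks and questions}

\subsection{Higher Picard number}
The proof of Lemma \ref{key} does not use the Picard number. For any projective K3 surface, it shows that a divisor class on $S^{[2]}$ with effective restriction to $E$ pairs non-negatively under $q$ with every K\"ahler class. This is the step for which Baltes uses the vanishing theorem; compare \cite[Proposition 3.2]{Bal}.

\subsection{The remaining slopes}
Gounelas and Ottem ask for $\alpha_e$ when \eqref{Pell} is solvable, and for $\alpha_n$ in the situation of Theorem B$(ii)$ \cite[Section 5.2]{GO}. Our argument answers neither question. In degree two, Proposition \ref{effbounds} gives $\frac43\le\alpha_e\le2$, whereas Anella and H\"oring \cite{AH} prove that $\frac{39}{22}\le\alpha_e<\frac95$. So both inequalities in that proposition can be strict when $\nu<\mu$.

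\end{document}
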